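\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\FU}{FU}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title[Strongly productive ultrafilters need not be idempotent]{Strongly productive ultrafilters\\ need not be idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in ZFC a countable semigroup with zero that carries a nonprincipal strongly productive ultrafilter whose square is zero. This refutes a conjecture of Fern\'andez Bret\'on and Lupini. In the positive direction, we remove the well-foundedness hypotheses from their main theorem: strongly productive ultrafilters are idempotent on all commutative semigroups and on all solvable inverse semigroups. The same is shown for a class of groups that includes the residually finite ones.
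\end{abstract}

\maketitle

\section{Introduction}\label{Section: introduction}

Given a sequence $\vec{x}=(x_n)_{n\in\omega}$ in a semigroup $S$, write $\FP(\vec{x})$ for the set of all products $\prod_{i\in a}x_i$, where $a\subset\omega$ is finite and nonempty and the factors appear in increasing order of indices. Write $\FP_1(\vec{x})$ for the corresponding set for the sequence $(x_{n+1})_{n\in\omega}$, so that
\begin{equation}\label{Equation: decomposition}
\FP(\vec{x})=\{x_0\}\cup \FP_1(\vec{x})\cup x_0\FP_1(\vec{x}).
\end{equation}
An ultrafilter $p$ on $S$ is called \emph{strongly productive} if each of its members contains a set $\FP(\vec{x})\in p$. The product of two ultrafilters is the usual one from \cite[Chapter 4]{Hindman-Strauss}: $A\in pq$ if and only if $\{x:x^{-1}A\in q\}\in p$, where $x^{-1}A=\{y:xy\in A\}$. The ultrafilter $p$ is \emph{idempotent} if $pp=p$. We identify elements of $S$ with principal ultrafilters, and ultrafilters on a subset of $S$ with the ultrafilters on $S$ that they generate.

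Ultrafilters of this kind originate in work of Hindman \cite{Hindman-summable} on the additive semigroup of positive integers, where they are called strongly summable. Their idempotence was established for abelian groups by Hindman, Protasov, and Strauss \cite[Theorem 2.3]{Hin-Prot-Strauss}, and for free semigroups by Hindman and Legette Jones \cite[Lemma 2.3]{Hindman-Jones}. The most general result known to us is due to Fern\'andez Bret\'on and Lupini \cite[Theorem 1.1]{FL}. It covers the commutative semigroups whose universal semilattice is well-founded, and the solvable inverse semigroups whose semilattice of idempotents is well-founded. They conjectured that strongly productive ultrafilters are idempotent on every semigroup \cite[Conjecture 1.6]{FL}, noting that even the consistency of a counterexample was unknown.

Our main result is that the conjecture is false. No hypothesis beyond ZFC is used.

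\begin{theorem}\label{Theorem: counterexample}
There is a countable semigroup $S$ with a zero element $0$ on which there are $2^{\mathfrak{c}}$ nonprincipal strongly productive ultrafilters $p$ satisfying $pp=0$. In particular these ultrafilters are not idempotent.
\end{theorem}

The sequences used to prove Theorem \ref{Theorem: counterexample} have many coincidences among their finite products. The next theorem shows that forbidding such coincidences does not save the conjecture. Let $\mathbb{F}$ be the set of finite nonempty subsets of $\omega$, and say that $\vec{x}$ has \emph{distinct finite products} if the map $a\mapsto\prod_{i\in a}x_i$ is injective on $\mathbb{F}$. Ordered union ultrafilters on $\mathbb{F}$, whose definition is recalled in Section \ref{Section: union}, exist for instance under the Continuum Hypothesis \cite{Blass}.

\begin{theorem}\label{Theorem: union}
There is a countable semigroup $S$ with zero, containing $\mathbb{F}$ as a subset, in which every ordered union ultrafilter $p$ satisfies $pp=0$ and has a basis of sets $\FP(\vec{x})$ such that $\vec{x}$ has distinct finite products.
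\end{theorem}

On the other hand, both well-foundedness hypotheses in \cite[Theorem 1.1]{FL} are unnecessary. Following \cite[Definition 1.2]{FL}, a nonprincipal strongly productive ultrafilter $p$ is \emph{regular} if there is $B\in p$ such that $x_0\FP_1(\vec{x})\notin p$ for all $\vec{x}$ with $\FP(\vec{x})\subset B$.

\begin{theorem}\label{Theorem: idempotent}
Let $S$ be a commutative semigroup or a solvable inverse semigroup. Then every strongly productive ultrafilter $p$ on $S$ is idempotent. Furthermore, if $p$ is nonprincipal then exactly one of the following holds:
\begin{enumerate}
\item $p$ is regular;
\item $\{y\in S:xy=y\}\in p$ for $p$-almost all $x$.
\end{enumerate}
\end{theorem}

The proof in \cite{FL} shows that (1) always holds in the well-founded case. In general (2) does occur: every nonprincipal ultrafilter on $(\omega,\max)$ is strongly productive and satisfies it.

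For groups, regularity is proved in \cite{FL} in the virtually solvable case. Let $\mathcal{C}$ be the smallest class of abstract groups that contains all compact Hausdorff groups and is closed under subgroups, extensions, and arbitrary Cartesian products. This class contains the virtually solvable, the residually solvable, and the residually finite groups.

\begin{theorem}\label{Theorem: groups}
If $G\in\mathcal{C}$, then every nonprincipal strongly productive ultrafilter on $G$ is regular, and hence idempotent.
\end{theorem}

Theorems \ref{Theorem: idempotent} and \ref{Theorem: groups} are proved by studying the ultrafilters for which regularity fails. It is useful to include principal ultrafilters among them.

\begin{definition}\label{Definition: singular}
An ultrafilter $p$ on a semigroup $S$ is \emph{singular} if for every $A\in p$ there is a sequence $\vec{x}$ such that $\FP(\vec{x})\subset A$ and $x_0\FP_1(\vec{x})\in p$.
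\end{definition}

Thus singular ultrafilters are strongly productive, and a nonprincipal strongly productive ultrafilter is singular exactly when it is not regular. The following lemma is the contrapositive of \cite[Lemma 1.5]{FL}; see also \cite[Theorem 12.19]{Hindman-Strauss}.

\begin{lemma}\label{Lemma: singular}
A strongly productive ultrafilter $p$ that is not idempotent is nonprincipal and singular.
\end{lemma}

\begin{proof}
If $p=s$ is principal, then $\FP(\vec{x})=\{s\}$ for some $\vec{x}$, whence $s^2=s$. So $p$ is nonprincipal. Choose $B\in p$ with $B\notin pp$, and observe that $C=\{x\in B:x^{-1}B\notin p\}$ belongs to $p$. Given $A\in p$, choose $\FP(\vec{x})\in p$ contained in $A\cap C$. Since $\FP_1(\vec{x})\subset x_0^{-1}B$, we have $\FP_1(\vec{x})\notin p$. By \eqref{Equation: decomposition}, $x_0\FP_1(\vec{x})\in p$.
\end{proof}

We have not been able to decide the following remaining case of the conjecture.

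\begin{question}
Is every strongly productive ultrafilter on a group, or more generally on an inverse semigroup, idempotent?
\end{question}

Section \ref{Section: annihilating} gives a criterion for a partial operation to extend to a semigroup. It is applied in Section \ref{Section: main theorem} to prove Theorem \ref{Theorem: counterexample}, and in Section \ref{Section: union} to prove Theorem \ref{Theorem: union}. Section \ref{Section: groups} treats singular ultrafilters on groups and contains the proof of Theorem \ref{Theorem: groups}. From the abelian case of that analysis we deduce Theorem \ref{Theorem: idempotent} in Section \ref{Section: commutative}. Results from \cite{FL} are numbered as in the arXiv version.

\section{Annihilating relations}\label{Section: annihilating}

In both counterexamples we prescribe some products, require some others to be zero, and leave the rest free. We need to know that this causes no collapse.

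\begin{definition}\label{Definition: annihilating}
Let $T$ be a set with a partially defined binary operation $*$. A binary relation $\perp$ on $T$ is \emph{annihilating} if the following hold for all $x,y,z\in T$.
\begin{enumerate}
\item[(A0)] If $x\perp y$, then $x*y$ is undefined.
\item[(A1)] If $x*y$ is defined and $y\perp z$, then $(x*y)\perp z$.
\item[(A2)] If $x\perp y$ and $y*z$ is defined, then $x\perp(y*z)$.
\item[(A3)] If $x*y$ and $y*z$ are defined, then either $(x*y)*z$ and $x*(y*z)$ are defined and equal, or both $(x*y)\perp z$ and $x\perp(y*z)$.
\end{enumerate}
\end{definition}

We use Newman's lemma \cite{Newman} in the following standard form. Suppose that a reduction relation admits no infinite chain of reductions, and that any two one-step reducts of an object can be reduced to a common object. Then every object reduces to exactly one irreducible object.

\begin{proposition}\label{Proposition: embedding}
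Suppose that $T$ is a countable set with a partial operation $*$ and an annihilating relation $\perp$. Then $T$ is a subset of a countable semigroup $S$ with a zero element $0\notin T$ such that, for $x,y\in T$, one has $xy=x*y$ whenever $x*y$ is defined, and $xy=0$ whenever $x\perp y$.
\end{proposition}

\begin{proof}
Add a new letter $0$ to $T$, and consider nonempty words over $T\cup\{0\}$. A reduction replaces two adjacent letters $x,y$ by a single letter. This letter is $x*y$ if $x,y\in T$ and $x*y$ is defined, and it is $0$ if $x\perp y$ or one of $x,y$ is $0$. In the other cases the pair cannot be reduced. By (A0) there is at most one reduction at each position. Reductions shorten words, and reductions at disjoint pairs of positions commute. To apply Newman's lemma it therefore suffices to consider three letters $x,y,z$ for which both pairs $x,y$ and $y,z$ can be reduced.

If one of the three letters is $0$, or if $x\perp y$ and $y\perp z$, then both reducts contain the letter $0$ and so reduce to $0$. If $x*y$ is defined and $y\perp z$, then the reducts are $(x*y)\,z$ and $x\,0$, and both reduce to $0$ by (A1). If $x\perp y$ and $y*z$ is defined, then both reduce to $0$ by (A2). If $x*y$ and $y*z$ are both defined, then the reducts reduce to the same letter by (A3).

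Hence every word reduces to a unique irreducible word. Let $S$ be the set of irreducible words, multiplied by concatenating and then reducing. This operation is associative by uniqueness. Words of length one are irreducible, so $T\cup\{0\}\subset S$, and the products are as required.
\end{proof}

\section{The main theorem}\label{Section: main theorem}

This section is devoted to the proof of Theorem \ref{Theorem: counterexample}. Each generator $z$ of the semigroup will consist of a level $m(z)\in\omega$ and a finite table $f_z$ of other generators. If $x$ is an argument of this table, then $xz=f_z(x)$. Generators of the same level, taken in increasing order, multiply by the rule $zz'=z$. The first rule allows a set $xZ$ to be large when $Z$ lies in a single level, and the second ensures that products of elements of $Z$ stay in $Z$.

Consider the pairs $(k,f)$ where $k\in\omega$ and $f$ is a finite partial function from $\omega$ to $\omega$. Assign to them distinct codes $\langle k,f\rangle\in\omega$, in such a way that $\langle k,f\rangle$ is greater than $k$ and than all arguments and values of $f$. For $z=\langle k,f\rangle$ put
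\[
m(z)=k,\qquad f_z=f,\qquad \ell(z)=\min(\{k\}\cup\dom f).
\]
Thus $\ell(z)\leq m(z)<z$. We define a set $T$ of codes by recursion on $z$, declaring that $z\in T$ if and only if
\begin{enumerate}
\item[(T1)] all arguments and values of $f_z$ belong to $T$;
\item[(T2)] $x<m(z)<\ell(f_z(x))$ for every $x\in\dom f_z$;
\item[(T3)] the intervals $[m(x),x]$, for $x\in\dom f_z$, are pairwise disjoint.
\end{enumerate}
Let $T_n=\{z\in T:\ell(z)>n\}$. These sets decrease and have empty intersection. They are nonempty, since $\langle n+1,\varnothing\rangle\in T_n$.

For $x,y\in T$ write $x\prec y$ if $m(y)\leq m(x)$ and $x<y$. This is a strict partial order. Define
\[
x*y=\begin{cases}
x&\text{if }x\prec y,\\
f_y(x)&\text{if }x\in\dom f_y,
\end{cases}
\]
and leave $x*y$ undefined otherwise. The two cases exclude each other, because $x\in\dom f_y$ gives $m(x)<x<m(y)$. In the second case $m(y)<\ell(f_y(x))\leq m(f_y(x))$ and $f_y(x)<y$. Therefore, in both cases,
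\begin{equation}\label{Equation: descent}
x<y\quad\text{and}\quad x*y\prec y.
\end{equation}
Finally, let $x\perp y$ if either $x<\ell(y)$, or $x\prec w$ for some $w\in\dom f_y$. Observe that $x\perp y$ implies $x<m(y)$.

\begin{lemma}\label{Lemma: tables}
The relation $\perp$ on $T$ is annihilating.
\end{lemma}

\begin{proof}
(A0) Suppose that $x\perp y$. Then $m(x)<x<m(y)$, so $x\not\prec y$. If $x<\ell(y)$, then $x\notin\dom f_y$ by the definition of $\ell$. If $x\prec w\in\dom f_y$, then $x\neq w$ and $x\in[m(w),w]$, so $x\notin\dom f_y$ by (T3).

(A1) By \eqref{Equation: descent} we have $x*y\prec y$. Hence $y<\ell(z)$ implies $x*y<\ell(z)$, and $y\prec w$ implies $x*y\prec w$.

(A2) If $y\prec z$, then $y*z=y$ and there is nothing to prove. If $y\in\dom f_z$, then (T2) gives $x<y<m(z)<\ell(y*z)$, so $x\perp(y*z)$.

(A3) Put $t=x*y$, so that $t\prec y$ and $x<y$. Suppose first that $y\prec z$. Then $x*(y*z)=x*y=t$. Moreover $t\prec z$, so $t*z=t$ as well. Suppose now that $y\in\dom f_z$. Then $t\prec y$ shows that $t\perp z$, and $x<y<m(z)<\ell(y*z)$ shows that $x\perp(y*z)$.
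\end{proof}

Let $S\supset T$ be the semigroup provided by Proposition \ref{Proposition: embedding}. We next find the ultrafilters. As in the classical construction of independent families, the point is that a finite table can meet finitely many demands at once.

\begin{lemma}\label{Lemma: ultrafilter}
For every nonprincipal ultrafilter $u$ on $\omega$ there is an ultrafilter $p$ on $T$ with the following properties:
\begin{enumerate}
\item $T_n\in p$ for every $n\in\omega$, and $m^{-1}[U]\in p$ for every $U\in u$;
\item for every $A\in p$ there are $x\in A$ and $k\in\omega$ such that
\[
T_k\subset\{f_z(x):z\in A,\ m(z)=k,\ x\in\dom f_z\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call a \emph{demand} a pair $(X,g)$ where $X\subset T$ meets every $T_n$, and $g:X\times\omega\to T$ satisfies $g(x,k)\in T_k$ for all $x$ and $k$. For a demand $(X,g)$ let
\[
D(X,g)=\{z\in T:f_z(x)=g(x,m(z))\text{ for some }x\in X\cap\dom f_z\}.
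\]
We claim that the sets $D(X,g)$, together with the sets in (1), have the finite intersection property. Fix $n\in\omega$, $U\in u$, and demands $(X_1,g_1),\dots,(X_r,g_r)$ with $r\geq1$. Choose $x_1\in X_1\cap T_n$, and then successively $x_{i+1}\in X_{i+1}\cap T_{x_i}$. In this way
\[
n<m(x_1)<x_1<m(x_2)<x_2<\dots<m(x_r)<x_r.
\]
Choose $k\in U$ greater than $x_r$, and let $f$ be the function on $\{x_1,\dots,x_r\}$ given by $f(x_i)=g_i(x_i,k)$. The code $z=\langle k,f\rangle$ satisfies (T1)--(T3), and $\ell(z)=x_1>n$. Hence $z$ belongs to $T_n$, to $m^{-1}[U]$, and to each $D(X_i,g_i)$. This proves the claim.

Let $p$ be any ultrafilter containing all these sets, and suppose that (2) fails for some $A\in p$. Then for all $x\in A$ and $k\in\omega$ we can choose
\[
g(x,k)\in T_k\setminus\{f_z(x):z\in A,\ m(z)=k,\ x\in\dom f_z\}.
\]
Since $A$ meets every $T_n$, the pair $(A,g)$ is a demand. By the choice of $g$, the sets $A$ and $D(A,g)$ are disjoint. This is impossible, as both belong to $p$.
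\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: counterexample}]
Let $p$ be as in Lemma \ref{Lemma: ultrafilter}. It is nonprincipal because the sets $T_n$ have empty intersection. It determines $u$, so there are $2^{\mathfrak{c}}$ such ultrafilters. If $x\in T$ and $y\in T_x$, then $x\perp y$ and hence $xy=0$. Since $T\in p$ and $T_x\in p$ for every $x\in T$, it follows that $pp=0$.

It remains to see that $p$ is strongly productive. Fix $A\in p$, which we may assume to be a subset of $T$, and let $x\in A$ and $k$ be as in Lemma \ref{Lemma: ultrafilter}(2). Put
\[
Z=\{z\in A:m(z)=k,\ x\in\dom f_z,\ f_z(x)\in A\}.
\]
For $z\in Z$ we have $xz=f_z(x)$, which lies in $A\cap T_k$ by (T2). By the choice of $x$ and $k$, every element of $A\cap T_k$ arises in this way. Thus
\[
xZ=A\cap T_k\in p.
\]
In particular $Z$ is infinite. Let $x_0=x$, and let $x_1<x_2<\cdots$ enumerate $Z$. If $1\leq i<j$, then $x_i\prec x_j$ and so $x_ix_j=x_i$. Consequently $\FP_1(\vec{x})=Z$ and
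\[
\FP(\vec{x})=\{x\}\cup Z\cup(A\cap T_k).
\]
This set is contained in $A$ and belongs to $p$.
\end{proof}

Whether an ultrafilter is strongly productive, or idempotent, does not change when the semigroup is enlarged. Every countable semigroup embeds into a semigroup with two generators \cite{Evans}, and every semigroup embeds into a simple monoid by a theorem of Bruck \cite[Section 8.5]{Clifford-Preston}. We obtain the following.

\begin{corollary}\label{Corollary: embeddings}
Strongly productive ultrafilters that are not idempotent exist on some semigroup with two generators, and also on some simple monoid.
\end{corollary}

The universal semilattice of a simple semigroup has one element. So, for general semigroups, well-foundedness of the universal semilattice does not guarantee idempotence.

\section{Ordered union ultrafilters}\label{Section: union}

For $a,b\in\mathbb{F}$ write $a<b$ if $\max a<\min b$. If $a_0<a_1<\cdots$, let $\FU(\vec{a})$ be the set of unions of nonempty finite families of terms of $\vec{a}$. An \emph{ordered union ultrafilter} \cite{Blass} is an ultrafilter on $\mathbb{F}$ with a basis of such sets $\FU(\vec{a})$. We will define a multiplication for which each $\FU(\vec{a})$ is a finite products set, although $ab=0$ whenever $a<b$.

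For $x,y\in\mathbb{F}$ put
\[
y^{\leq x}=y\cap[0,\max x],\qquad y^{>x}=y\setminus[0,\max x],\qquad \nu(x)=\sum_{i\in x}2^i.
\]
In this section $x\prec y$ means that $\max x=\max y$ and that $(\min x,\nu(x))$ is lexicographically \emph{greater} than $(\min y,\nu(y))$. This is a strict partial order. The product $x*y$ is defined when $\max x<\max y$ and one of the following two mutually exclusive conditions holds:
\begin{enumerate}
\item[(a)] $y^{\leq x}=x$, in which case $x*y=y^{>x}$;
\item[(b)] $\min y\leq\min x$ and $\max x\notin y$, in which case $x*y=x\cup y^{>x}$.
\end{enumerate}
In both cases $x*y\prec y$. Indeed the maximum is unchanged, and in case (a) the minimum increases. In case (b) the minimum does not decrease, and $\nu(x*y)>\nu(y)$ because the largest element of $(x*y)\bigtriangleup y$ is $\max x\in x*y$.

Let $x\perp y$ if either $y^{\leq x}$ is empty (that is, $x<y$), or it is nonempty and $x\prec y^{\leq x}$. Notice that the conditions (a), (b), and $x\perp y$ depend only on $x$ and $y^{\leq x}$.

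\begin{lemma}\label{Lemma: union}
The relation $\perp$ on $\mathbb{F}$ is annihilating.
\end{lemma}

\begin{proof}
(A0) If $x<y$, then (a) and (b) both fail. If $x\prec y^{\leq x}$, then $y^{\leq x}\neq x$ and $\max x\in y$, so again both fail.

(A1) Put $t=x*y$. Then $t\prec y$, and so $z^{\leq t}=z^{\leq y}$. The conclusion follows from the transitivity of $\prec$.

(A2) From $x\perp y$ we get $\max x\leq\max y$. If $y*z$ is defined by (a), then $x<y*z$. If it is defined by (b), then $(y*z)^{\leq x}=y^{\leq x}$. In both cases $x\perp(y*z)$.

(A3) Put $t=x*y$ and $c=z^{>y}$. Recall that $t\prec y$, so that $\max t=\max y$ and $\min t\geq\min y$. If $y*z$ is defined by (a), then $t\prec y=z^{\leq t}$ and $x<c=y*z$. Hence $t\perp z$ and $x\perp(y*z)$. If $y*z$ is defined by (b), then $y*z=y\cup c$. Since $(y\cup c)^{\leq x}=y^{\leq x}$, we get $x*(y*z)=t\cup c$. Also $\min z\leq\min y\leq\min t$ and $\max t=\max y\notin z$, so $t*z$ is defined by (b) and equals $t\cup c$.
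\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: union}]
Let $S\supset\mathbb{F}$ be the semigroup given by Lemma \ref{Lemma: union} and Proposition \ref{Proposition: embedding}. If $a<b<c$, then (a) and (b) give, in $S$,
\[
a\cdot(a\cup b)=b,\qquad (a\cup b)\cdot(a\cup c)=a\cup b\cup c.
\]
Given $a_0<a_1<\cdots$, set $x_0=a_0$ and $x_n=a_0\cup a_n$ for $n\geq1$. For every finite nonempty $F\subset\omega\setminus\{0\}$ we obtain
\[
\prod_{i\in F}x_i=a_0\cup\bigcup_{i\in F}a_i,\qquad x_0\prod_{i\in F}x_i=\bigcup_{i\in F}a_i.
\]
Hence $\vec{x}$ has distinct finite products and $\FP(\vec{x})=\FU(\vec{a})$. This shows that every ordered union ultrafilter $p$ has a basis of the required form.

For $x\in\mathbb{F}$, the set $\{y:x<y\}$ meets every set $\FU(\vec{a})$, and therefore belongs to $p$. Since $xy=0$ whenever $x<y$, we conclude that $pp=0$.
\end{proof}

\section{Singular ultrafilters on groups}\label{Section: groups}

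We begin with two facts that hold in every semigroup. The second is a version of \cite[Remark 1.3]{FL} for partially defined maps.

\begin{lemma}\label{Lemma: basic}
Let $p$ be a singular ultrafilter on a semigroup $S$, and let $A\in p$.
\begin{enumerate}
\item For $p$-almost all $x$ one has $xA\in p$.
\item Suppose that $\chi$ maps $A$ to a semigroup and that $\chi(xy)=\chi(x)\chi(y)$ whenever $x,y,xy\in A$. Then the image ultrafilter $\chi(p)$ is singular.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $C=\{x\in A:xA\notin p\}$ belongs to $p$. Choose $\vec{x}$ with $\FP(\vec{x})\subset C$ and $x_0\FP_1(\vec{x})\in p$. Since $x_0\FP_1(\vec{x})\subset x_0A$, this contradicts $x_0\in C$.

(2) Given $B\in\chi(p)$, choose $\vec{x}$ with $\FP(\vec{x})\subset\chi^{-1}[B]$ and $x_0\FP_1(\vec{x})\in p$. Put $y_n=\chi(x_n)$. By induction on the size of $a\in\mathbb{F}$, we have $\chi(\prod_{i\in a}x_i)=\prod_{i\in a}y_i$. Hence $\FP(\vec{y})\subset B$ and $y_0\FP_1(\vec{y})=\chi[x_0\FP_1(\vec{x})]\in\chi(p)$.
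\end{proof}

The next proof separates elements from their inverses by an open set, a device familiar from the study of resolvable groups (compare \cite{Comfort-van-Mill}). Its last paragraph is the argument of \cite[Lemma 3.5]{FL}.

\begin{lemma}\label{Lemma: convergent}
If a singular ultrafilter $p$ on a Hausdorff topological group $G$ converges, then $p$ is the principal ultrafilter at the identity $1$.
\end{lemma}

\begin{proof}
Let $g$ be the limit of $p$. Every neighborhood of $g$ contains elements $x_0$, $x_1$, and $x_0x_1$. Thus $g^2=g$ by continuity, that is, $g=1$. Since $p$ contains a countable set, we may pass to a subgroup and assume that $G$ is countable. Being countable and completely regular, $G$ then has a basis of clopen sets.

Let $D=\{x\in G:x\neq x^{-1}\}$. We can write $D=\bigcup_{n\in\omega}W_n$, where each $W_n$ is clopen and disjoint from $W_n^{-1}$. The set
\[
U=\bigcup_{n\in\omega}\Bigl(W_n\setminus\bigcup_{i<n}(W_i\cup W_i^{-1})\Bigr)
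\]
is open. For $x\in D$, consideration of the least $n$ with $x\in W_n\cup W_n^{-1}$ shows that exactly one of $x,x^{-1}$ lies in $U$. So $D$ is the disjoint union of $U$ and $U^{-1}$.

Suppose that $U\in p$. By Lemma \ref{Lemma: basic}(1) there is $x\in U$ with $xU\in p$. But $xU^{-1}$ is a neighborhood of $1$, so it also belongs to $p$, and it is disjoint from $xU$. Hence $U\notin p$. In the same way $U^{-1}\notin p$, and therefore $D\notin p$.

If $p\neq1$, it follows that the set of elements of order $2$ belongs to $p$. Choose $\vec{x}$ such that $\FP(\vec{x})$ consists of elements of order $2$ and $x_0\FP_1(\vec{x})\in p$. The $x_n$ commute, so they generate a vector space over the field with two elements. They are linearly independent because $1\notin\FP(\vec{x})$. Every element of $x_0\FP_1(\vec{x})$ has coefficient $1$ at $x_0$, so this set contains no product of two of its elements. This is a contradiction, since every member of $p$ contains a finite products set.
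\end{proof}

\begin{proposition}\label{Proposition: groups}
If $G\in\mathcal{C}$, and in particular if $G$ is abelian, then the principal ultrafilter at $1$ is the only singular ultrafilter on $G$.
\end{proposition}

\begin{proof}
Compact Hausdorff groups have this property by Lemma \ref{Lemma: convergent}, and it clearly passes to subgroups. Suppose that a normal subgroup $N$ of $G$ and the quotient $G/N$ have it, and that $p$ is singular on $G$. By Lemma \ref{Lemma: basic}(2) the image of $p$ in $G/N$ is principal at the identity. Hence $N\in p$, and so $p=1$.

Suppose now that $G=\prod_{i\in I}G_i$, where each $G_i$ has the property, and that $p$ is singular on $G$. The image of $p$ in each $G_i$ is principal at the identity. Thus $p$ converges to $1$ in the product of the discrete topologies, and Lemma \ref{Lemma: convergent} gives $p=1$.

Finally, abelian groups belong to $\mathcal{C}$ because they embed into powers of $\mathbb{R}/\mathbb{Z}$.
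\end{proof}

Theorem \ref{Theorem: groups} follows from Proposition \ref{Proposition: groups} and Lemma \ref{Lemma: singular}. The abelian case of Proposition \ref{Proposition: groups}, which is all that is needed below, is also a consequence of \cite[Theorem 1.4]{FL}.

\section{Commutative and solvable inverse semigroups}\label{Section: commutative}

We now show that singular ultrafilters on these semigroups satisfy condition (2) of Theorem \ref{Theorem: idempotent}. In place of induction along a semilattice, we use abelian groups built from the ultrafilter itself.

\begin{proposition}\label{Proposition: commutative}
If $p$ is a singular ultrafilter on a commutative semigroup $S$, then $\{y:xy=y\}\in p$ for $p$-almost all $x$.
\end{proposition}

\begin{proof}
Let $M=\{c\in S:cS\in p\}$. By Lemma \ref{Lemma: basic}(1), $M\in p$. Suppose that $c,d\in M$ and put $A=cS\cap dS\in p$. By the same lemma there is $x\in A$ with $xA\in p$. Since $xA\subset cSdS\subset cdS$, we get $cd\in M$. So $M$ is a subsemigroup of $S$.

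Let $\chi:M\to G$ be the canonical homomorphism to the Grothendieck group of $M$. Recall that $G$ is abelian, and that $\chi(x)=1$ if and only if $xc=c$ for some $c\in M$. By Lemma \ref{Lemma: basic}(2) and Proposition \ref{Proposition: groups}, $\chi(x)=1$ for $p$-almost all $x$. For such an $x$, choose $c\in M$ with $xc=c$. Then $xy=y$ for every $y$ in the set $cS\in p$.
\end{proof}

For background on inverse semigroups we refer to \cite{Lawson}. We write $E(S)$ for the set of idempotents of $S$, and recall that idempotents of an inverse semigroup commute. Solvable inverse semigroups were defined by Piochi \cite[Definition 3.2]{Piochi}. We need only the following property, which is obtained by iterating the description given in \cite[Section 5]{FL}. If $S$ is a solvable inverse semigroup, then there are inverse subsemigroups
\[
S=K_0\supset K_1\supset\dots\supset K_n=E(S)
\]
and, for $i<n$, homomorphisms $f_i$ from $K_i$ onto commutative inverse semigroups $Q_i$ such that $K_{i+1}=f_i^{-1}[E(Q_i)]$.

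\begin{proposition}\label{Proposition: inverse}
If $p$ is a singular ultrafilter on a solvable inverse semigroup $S$, then $\{y:xy=y\}\in p$ for $p$-almost all $x$.
\end{proposition}

\begin{proof}
Let $F$ be the set of $e\in E(S)$ such that $ey=y$ for $p$-almost all $y$. It is closed under products. For $i\leq n$ put
\[
A_i=\{x\in S:xx^{-1}\in F\text{ and }ex\in K_i\text{ for some }e\in F\}.
\]
Since $E(S)\subset K_i$, a witness $e$ may be replaced by $e'e$ for any $e'\in F$. In particular finitely many elements of $A_i$ have a common witness.

We prove by induction that $A_i\in p$. If $xS\in p$, then $xx^{-1}\in F$, because $xx^{-1}y=y$ for all $y\in xS$. So $A_0\in p$ by Lemma \ref{Lemma: basic}(1).

Suppose that $i<n$ and $A_i\in p$, and write $f=f_i$. The set
\[
M=\{t\in Q_i:tt^{-1}\in f[F]\}
\]
is an inverse subsemigroup of $Q_i$ containing $f[F]$. For $s,t\in M$ let $s\sim t$ if $f(e)s=f(e)t$ for some $e\in F$. This is a congruence on $M$. The quotient is an abelian group $G$, and every element of $f[F]$ represents its identity. Write $[t]$ for the class of $t$, and define $\chi:A_i\to G$ by
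\[
\chi(x)=[f(ex)],\qquad\text{where }e\in F\text{ and }ex\in K_i.
\]
Here $f(ex)\in M$, since $(ex)(ex)^{-1}=exx^{-1}\in F$. The value does not depend on the witness, since $f(e')f(ex)=f(e)f(e'x)$ for any two witnesses $e,e'$.

Suppose that $x,y,xy\in A_i$. Choose a common witness $e$ and put $u=ex\in K_i$. As $e$ commutes with $u^{-1}u$, we have $ue=ueu^{-1}u$, and hence
\[
(ex)(ey)=(ueu^{-1})(exy).
\]
By commutativity of $Q_i$, the element $f(ueu^{-1})=f(e)f(uu^{-1})$ belongs to $f[F]$. Therefore $\chi(x)\chi(y)=\chi(xy)$.

It now follows from Lemma \ref{Lemma: basic}(2) and Proposition \ref{Proposition: groups} that $\chi(x)$ is the identity of $G$ for $p$-almost all $x$. For such an $x$ with witness $e$, there is $e'\in F$ such that $f(e'ex)=f(e'e)$. The latter element is idempotent, so $e'ex\in K_{i+1}$ and $x\in A_{i+1}$. This completes the induction.

Finally let $x\in A_n$, and choose $e\in F$ such that $h=ex$ is idempotent. Then $h=hh^{-1}=exx^{-1}\in F$, and $xh=xh^{-1}=xx^{-1}e=h$. Hence $xy=xhy=hy=y$ for $p$-almost all $y$.
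\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: idempotent}]
Condition (2) implies that $xp=p$ for $p$-almost all $x$, and hence that $pp=p$. If $p$ were not idempotent, it would be singular by Lemma \ref{Lemma: singular}. It would then satisfy (2) by Proposition \ref{Proposition: commutative} or Proposition \ref{Proposition: inverse}, a contradiction. So $p$ is idempotent.

Now let $p$ be nonprincipal. The same two propositions show that (2) holds when (1) fails. Conversely, assume (2) and let $A\in p$. Choose $\FP(\vec{x})\in p$ contained in $A$ and such that $Y=\{y:x_0y=y\}$ belongs to $p$. By \eqref{Equation: decomposition}, one of the sets $x_0\FP_1(\vec{x})$ and $\FP_1(\vec{x})$ belongs to $p$. As the first contains the intersection of the second with $Y$, we have $x_0\FP_1(\vec{x})\in p$ in either case. Thus $p$ is singular, and (1) fails.
\end{proof}

\begin{thebibliography}{99}

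\bibitem{Blass} A.~Blass, \emph{Ultrafilters related to Hindman's finite-unions theorem and its extensions}, Logic and Combinatorics, Contemp. Math., vol.~65, Amer. Math. Soc., Providence, RI, 1987, pp.~89--124.

\bibitem{Clifford-Preston} A.~H. Clifford and G.~B. Preston, \emph{The algebraic theory of semigroups. Vol.~II}, Amer. Math. Soc., Providence, RI, 1967.

\bibitem{Comfort-van-Mill} W.~W. Comfort and J.~van Mill, \emph{Groups with only resolvable group topologies}, Proc. Amer. Math. Soc. \textbf{120} (1994), 687--696.

\bibitem{Evans} T.~Evans, \emph{Embedding theorems for multiplicative systems and projective geometries}, Proc. Amer. Math. Soc. \textbf{3} (1952), 614--620.

\bibitem{FL} D.~J. Fern\'andez Bret\'on and M.~Lupini, \emph{Strongly productive ultrafilters on semigroups}, Semigroup Forum \textbf{92} (2016), 242--257; arXiv:1309.3636.

\bibitem{Hindman-summable} N.~Hindman, \emph{Summable ultrafilters and finite sums}, Logic and Combinatorics, Contemp. Math., vol.~65, Amer. Math. Soc., Providence, RI, 1987, pp.~263--274.

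\bibitem{Hindman-Jones} N.~Hindman and L.~Legette Jones, \emph{Idempotents in $\beta S$ that are only products trivially}, New York J. Math. \textbf{20} (2014), 57--80.

\bibitem{Hin-Prot-Strauss} N.~Hindman, I.~Protasov, and D.~Strauss, \emph{Strongly summable ultrafilters on abelian groups}, Mat. Stud. \textbf{10} (1998), 121--132.

\bibitem{Hindman-Strauss} N.~Hindman and D.~Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem{Lawson} M.~V. Lawson, \emph{Inverse semigroups: the theory of partial symmetries}, World Scientific, River Edge, NJ, 1998.

\bibitem{Newman} M.~H.~A. Newman, \emph{On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. (2) \textbf{43} (1942), 223--243.

\bibitem{Piochi} B.~Piochi, \emph{Solvability in inverse semigroups}, Semigroup Forum \textbf{34} (1987), 287--303.

\end{thebibliography}

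\end{document}
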